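\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\TeV}{{\rm TeV}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large\bf Leptogenesis from Stimulated Inflaton Decay in a Supersymmetric
Model with a Reheat Temperature of 0.2--10 GeV}\\[1.2cm]
{\bf Abstract}
\end{center}
We show that right handed sneutrino decay can account for the baryon asymmetry
in the $\phi$NMSSM model of hybrid inflation for any reheat temperature $T_{RH}$
between 0.2 and 10 GeV. The inflaton of this model redshifts as matter, so the
asymmetry from its spontaneous decay falls as $T_{RH}^5$ and is too small below a
few GeV even for maximal CP violation. We give the lightest sneutrino a mass
below half that of the inflaton, and derive a lower bound on the number of
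sneutrinos left by stimulated decay. The bound follows from the Boltzmann
equation, with inverse decays included, provided the inflaton quanta form a
homogeneous, non-relativistic gas after inflation. Soft supersymmetry breaking
then gives an attainable asymmetry $n_B/s\geq 6\times10^{-10}\,(T_{RH}/\GeV)$ for
$T_{RH}\leq1$ GeV, and a larger one above. The relativistic axions satisfy
$\Delta N_{\rm eff}<0.08$.
\end{titlepage}

\section{Introduction}

In leptogenesis \cite{fy} the observed baryon asymmetry,
$n_B/s=8.7\times10^{-11}$ \cite{planck}, starts as a lepton asymmetry made in the
decay of right handed neutrinos or sneutrinos. Sphalerons perform the conversion,
and they act only above $T_{sph}\simeq132$ GeV \cite{sph}. For hierarchical masses
the usual CP asymmetry is so small that even non-thermal production requires
$T_{RH}\geq O(10^6)$ GeV \cite{di}.

A larger CP asymmetry helps only up to a point. Consider an inflaton of mass $m$
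and width $\Gamma_\phi$ which redshifts as matter, and define
\begin{equation}
\frac{\pi^2}{30}g_*T_{RH}^4=3\Gamma_\phi^2M_P^2\,,\qquad
M_P=2.435\times10^{18}\,\GeV\,. \label{trh}
\end{equation}
Before reheating the radiation density is $\rho_R=4\Gamma_\phi M_P^2/5t$. The
fraction of inflatons which have decayed by $T_{sph}$ is therefore
$\Gamma_\phi t_{sph}=\frac{4}{15}(g_*/106.75)(T_{RH}/T_{sph})^4$. Even if every
decay gave two units of $B-L$, we would have at most
\begin{equation}
\frac{n_B}{s}\simeq\frac{28}{79}\,\frac{3T_{RH}}{2m}\,\Gamma_\phi t_{sph}
\simeq7\times10^{-14}\,\frac{g_*}{80}\,\frac{5\,\TeV}{m}
\left(\frac{T_{RH}}{\GeV}\right)^5 . \label{ceiling}
\end{equation}
This fifth power \cite{dlr} governs the recent studies of leptogenesis with
$T_{RH}<T_{sph}$ \cite{ghko,subew}. Ref.~\cite{ghko} finds that matter-like
reheating fails at low $T_{RH}$, and turns to inflaton potentials with a quartic or
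higher minimum. Near-resonant thermal leptogenesis has been brought down to 36 GeV
\cite{spalding}. The GeV range can be reached by a different mechanism, the
Affleck-Dine evolution of a flat direction after thermal inflation \cite{ad}.

Eq.~(\ref{ceiling}) is avoided if preheating creates the right handed states at
the outset, since the asymmetry is then linear in $T_{RH}$ \cite{gprt} (for recent
work see \cite{recent}). Bastero-Gil and King \cite{bk} explored this possibility
in their $\phi$NMSSM \cite{phinmssm}, where $T_{RH}\sim1$--10 GeV. They assumed
that sneutrinos at least $10^5$ times heavier than the inflaton receive 10--100\%
of the vacuum energy. They also introduced a decay rate $\Gamma_{preh}$ by hand, to
keep axions from dominating. Their estimate, $n_B/s\sim10^{-12\pm2}$, was two
orders of magnitude short at its central value.

In this paper we remove both inputs and obtain the observed asymmetry with the
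same fields. We let the lightest right handed mass come from the Peccei-Quinn
field, so that the inflaton can decay into sneutrino pairs. Bose enhancement of
such decays is well known \cite{kls,my}, but the number of particles which survive
back reaction is usually estimated or found numerically. Our main new result is an
analytic lower bound on this number, Eq.~(\ref{main}). It leads to an asymmetry
which exceeds Eq.~(\ref{ceiling}) by $10^4$ at $T_{RH}=1$ GeV and by $10^7$ at 0.2
GeV. To our knowledge, leptogenesis from the decay products of a matter-like
inflaton has not been shown to work at such temperatures. The source of CP
violation is not new: it is that of soft leptogenesis \cite{soft}, in a regime
where thermal effects are not needed \cite{nonthermal}.

Section 2 sets out the model and its decay rates. Section 3 gives the asymmetry
produced by a given number of sneutrinos. In section 4 we bound that number, the
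entropy and the axion density. Section 5 contains our conclusions.

\section{A model with a light right handed sneutrino}

We take the superpotential
\begin{equation}
W=\lambda NH_1H_2+\kappa\phi N^2+\frac12h_iNN_{R_i}N_{R_i}
+\lambda_{LR\,\alpha i}L_\alpha H_2N_{R_i}\,,
\end{equation}
with Peccei-Quinn charges $1,-2,-\frac12$ for $N,\phi,N_{R_i}$. It differs from
that of Ref.~\cite{bk} only in that the Majorana masses are
$M_{R_i}=h_i\langle N\rangle$. They remain hierarchical. The two heavy states,
with $M_{R_{2,3}}\geq10^6$ GeV, supply the solar and atmospheric masses and play no
further part. We write $X=\tilde N_{R_1}$, $h=h_1$ and $M=M_{R_1}$.

The soft mass of $\phi$ is negligible \cite{phinmssm}, and we take that of $X$ to
be small compared with $M$. We set $m_N^2=-2\kappa^2N_0^2$. The singlet trilinears
are taken to vanish,\footnote{Small values with $A_\kappa=2A_h$, as when both come
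from the kinetic term of $N$, are also allowed. Then
$\langle\phi\rangle=-A_\kappa/4\kappa$, and the sneutrino bilinear
$A_h+2\kappa\langle\phi\rangle$ still vanishes. Relaxation of a $B$ term in this way
is known \cite{smallB}.} which is ensured by an $R$ symmetry of the singlet sector
with charges $2,0,1$ for $\phi,N,N_R$. Including the vacuum energy
$V(0)=\kappa^2N_0^4$, the potential is
\begin{equation}
V=\kappa^2(|N|^2-N_0^2)^2+\left|2\kappa\phi N+\tfrac12hX^2\right|^2+h^2|N|^2|X|^2 .
\end{equation}
Hybrid inflation ends at $|\phi|=N_0/\sqrt2$. Around the minimum we write
\[
|N|=N_0+\frac{\varphi_1}{\sqrt2}\,,\qquad
\phi=\frac{\varphi_2+i\varphi_3}{\sqrt2}\,,\qquad X=\frac{\chi_1+i\chi_2}{\sqrt2}\,.
\]
The three singlets $\varphi_a$ and their Dirac fermion partner have the common mass
$m=2\kappa N_0$, and $M=hN_0$. The cubic couplings are
$V\supset\frac12\sum_{ij}({\bf g}_{ij}\cdot\boldsymbol\varphi)\chi_i\chi_j$, with
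\begin{align}
&{\bf g}_{11}=(g_1,g_2,0)\,,\quad{\bf g}_{22}=(g_1,-g_2,0)\,,\quad
{\bf g}_{12}={\bf g}_{21}=(0,0,g_2)\,,\\
&g_1=\sqrt2M^2/N_0\,,\qquad g_2=mM/\sqrt2N_0\,.\nonumber
\end{align}

As a working example we use
\begin{equation}
m=5,\quad M=2,\quad m_{\tilde L}=1,\quad\mu=7.5,\quad m_A=15\quad(\TeV),
\end{equation}
and $\tan\beta=20$. One gaugino is lighter than the slepton doublets, and the
other superpartners are too heavy to be produced in singlet decay. With $r=M/m=2/5$,
a singlet at rest gives sneutrinos of speed $v=\sqrt{1-4r^2}=3/5$ and momentum
$p_0=0.3\,m$.

The singlet widths are $3\times3$ matrices, which we express through
$\Gamma_0=m^3/32\pi N_0^2$. The width into sneutrinos is
\begin{equation}
\frac{v}{32\pi m}\sum_{ij}{\bf g}_{ij}{\bf g}_{ij}^T
={\rm diag}(4r^4,r^2,r^2)\,v\,\Gamma_0\ \geq\ \frac{32}{41}\,\Gamma_*\,,
\label{width}
\end{equation}
where
\begin{equation}
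\Gamma_*\equiv\frac{(g_1^2+g_2^2)\,v}{32\pi m}=0.0787\,\Gamma_0\,.
\end{equation}
The decay of $\varphi_1$ into right handed neutrinos adds $r^2v^3\Gamma_0$. All
three singlets then have the same width into right handed states,
\begin{equation}
\Gamma_\phi=r^2v\,\Gamma_0=0.096\,\Gamma_0\,.
\end{equation}
Only $\varphi_1$ decays into axion pairs, with width $\Gamma_0/2$.

The singlets also decay into the light Higgs doublet $H$, a channel known to
compete with axions \cite{saxion}. Its squared mass varies as
$\delta\mu^2-\sin2\beta\,\delta b$, where $\mu=\lambda N$ and
$b=\lambda(A_\lambda N+2\kappa\phi^*N^*)$, with vacuum value
$\frac12m_A^2\sin2\beta$. This gives the width $2\Gamma_0{\bf d}{\bf d}^T$, with
\begin{equation}
{\bf d}=\frac{1}{m^2}\left(2\mu^2-b\sin2\beta,\,-\mu m\sin2\beta,\,0\right)
=(4.455,\,-0.150,\,0)\,.
\end{equation}
The largest total width is $\Gamma_1\simeq420\,\Gamma_\phi$. The smallest is
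$\Gamma_\phi$, which defines $T_{RH}$ through Eq.~(\ref{trh}). Hence
\begin{equation}
N_0\simeq10^{13}\,\GeV\left(\frac{80}{g_*}\right)^{1/4}\frac{\GeV}{T_{RH}}\,.
\end{equation}
At $T_{RH}=1$ GeV we have $\kappa=2.5\times10^{-10}$ and
$V(0)^{1/4}=1.6\times10^8$ GeV, the same scales as in Ref.~\cite{bk}.

\section{Lepton and baryon asymmetry}

Let $\cN_\chi$ and $\cN_s$ be the comoving numbers of sneutrinos and singlets left
by preheating. Their total mass and the share in sneutrinos are
\begin{equation}
\cM=m\cN_s+M\cN_\chi\,,\qquad c=M\cN_\chi/\cM\,.
\end{equation}
We shall find $c\geq1/3500$ in the next section.

Because $\mu>M$, the sneutrino cannot decay into a lepton and a Higgsino. Its two
body decays and its mixing follow from
\begin{equation}
V\supset y\sin\beta\,(MX^*+\cA X)\tilde LH+\tfrac12BMX^2+{\rm h.c.}
\end{equation}
Here $y^2=(\lambda_{LR}^\dagger\lambda_{LR})_{11}$, and $\cA$ combines the soft
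trilinear $A_\nu$ with $\mu\cot\beta$. We choose $B$ real and
$\cA=iM\tan(\vartheta/2)$. In the basis $(X,\bar X)$ the amplitudes into
$f=\tilde LH$ and $\bar f$ are proportional to $(M,\cA^*)$ and $(\cA,M)$. The mass
matrix is $M+\frac12B\sigma_1$, and the decay matrices obey
\begin{align}
&\Gamma_f+\Gamma_{\bar f}=\Gamma_X(1+\sin\vartheta\,\sigma_2)\,,\qquad
\Gamma_f-\Gamma_{\bar f}=\Gamma_X\cos\vartheta\,\sigma_3\,,\\
&\Gamma_X=\frac{y^2\sin^2\beta}{8\pi M}(M^2+|\cA|^2)
\left(1-\frac{m_{\tilde L}^2}{M^2}\right).
\end{align}
The closed Higgsino channel removes the usual cancellation between bosonic and
fermionic final states. The sleptons decay promptly into leptons and gauginos,
which conserves lepton number.

Write the sneutrino density matrix as
$\frac12e^{-\tau}(Q_0+{\bf Q}\cdot\boldsymbol\sigma)$, with $\tau=\Gamma_Xt$, and let
$x=B/\Gamma_X$. Mixing and decay give
\begin{equation}
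Q_0'=-\sin\vartheta\,Q_2\,,\quad Q_1'=0\,,\quad
Q_2'=-xQ_3-\sin\vartheta\,Q_0\,,\quad Q_3'=xQ_2\,.
\end{equation}
The singlet sector and the inflationary state respect CP, under which $\chi_2$ and
$\varphi_3$ change sign. Initially, therefore, $Q_0=1$ and $Q_2=Q_3=0$. An excess of
$\chi_1$ over $\chi_2$ affects only $Q_1$, which decouples. With
$\omega^2=x^2-\sin^2\vartheta$ the solution is
\begin{equation}
Q_2=-\frac{\sin\vartheta}{\omega}\sin\omega\tau\,,\quad
Q_3=-\frac{x\sin\vartheta}{\omega^2}(1-\cos\omega\tau)\,,\quad
Q_0=1-\frac{\sin\vartheta}{x}Q_3\,.
\end{equation}
The lepton number produced per sneutrino is
\begin{equation}
\epsilon=\cos\vartheta\int_0^\infty d\tau\,e^{-\tau}Q_3
=-\frac{x\sin\vartheta\cos\vartheta}{x^2+\cos^2\vartheta}\,. \label{eps}
\end{equation}

A sizeable $\epsilon$ needs a very small $B$, which the $R$ symmetry provides. The
Yukawa coupling breaks this symmetry and induces
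$|\delta B|\sim y^2|A_\nu|\ln(\Lambda/M)/2\pi^2$ \cite{smallB}. For $\vartheta=\pi/4$
and $\ln(\Lambda/M)=30$ this is about $18\,\Gamma_X$. We treat $B$ as a free
parameter no smaller than this loop, and take
\begin{equation}
\vartheta=\pi/4\,,\qquad x=20\,,\qquad\epsilon=-0.025\,.
\end{equation}
The integrand of Eq.~(\ref{eps}) never changes sign. The fraction of $\epsilon$
generated after $\tau$ is
$e^{-\tau}(1+\omega^2-\cos\omega\tau+\omega\sin\omega\tau)/\omega^2$, so more than
94\% is in place by $\tau=3$.

Next we check that sphalerons are still active at $\tau=3$. The radiation left
from the end of inflation has by then been redshifted by more than $10^5$ relative
to matter, and we neglect it. Since $\rho a^3\leq\cM$ and the pressure is not
negative, the Friedmann equation gives
\begin{equation}
a^3\leq\frac{3\cM t^2}{4M_P^2}\,,\qquad
\frac{a(t')}{a(t)}\geq\left(\frac{t'}{t}\right)^{2/3}\quad(t'<t)\,. \label{a}
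\end{equation}
Decays occur at the rate $e^{-\tau}(Q_0+\sin\vartheta\,Q_2)\geq0.97\,e^{-\tau}$ per
initial sneutrino. The radiation which they alone supply at $\tau=3$ is thus
\begin{equation}
\rho_R\geq0.97\,\frac43\,c\,\Gamma_X^2M_P^2\,3^{-8/3}\int_0^3d\tau\,\tau^{2/3}e^{-\tau}
>0.053\,c\,\Gamma_X^2M_P^2\,.
\end{equation}
Preheating is over long before $y$ or $B$ can act, so $c$ does not depend on them.
Whatever $c$ is, we may choose $y$ such that
\begin{equation}
\Gamma_X=2.5\times10^{-13}\,c^{-1/2}\,\GeV\,. \label{gx}
\end{equation}
Then $T>150$ GeV at $\tau=3$. The sphaleron rate there \cite{sph} exceeds the
expansion rate by more than $10^3$, and the baryon number is at least $0.32\,(B-L)$
\cite{ht}. For $c\geq1/3500$ we have $\Gamma_X\leq1.5\times10^{-11}$ GeV. This
state then contributes at most $3.2\times10^{-3}$ eV to the light neutrino masses,
below the solar scale.

Part of the asymmetry is erased by inverse decays into the two sneutrino states
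and the two spin states of $N_{R_1}$, whose width is $1.14\,\Gamma_X$. The sum of
the lepton and Higgs chemical potentials is less than $3|n_{B-L}|/T^2$ in magnitude
(the equilibrium conditions \cite{ht} give 2.2 for a single flavour). With $z=M/T$
the washout rate is then at most
\begin{equation}
3\,(2+2.28)\,\Gamma_X\frac{z^2K_1(z)}{2\pi^2}=0.65\,\Gamma_Xz^2K_1(z)\,.
\end{equation}
We overestimate the temperature by using
$\rho_R=4(c\Gamma_X+\Gamma_1)M_P^2/5t$ at all times. This gives $z^4=z_1^4\tau$,
with $z_1^4=1.9\times10^3/(1+\Gamma_1/c\Gamma_X)$. Since
$\int_0^\infty z^5K_1dz=45\pi/2$, the integrated washout rate is no larger than
\begin{equation}
w=0.65\,\frac{90\pi}{z_1^4}\simeq0.1+0.012\,(T_{RH}/\GeV)^2\,, \label{w}
\end{equation}
where the last step uses $c\geq1/3500$. Most decays occur well below $T=M$, and we
neglect thermal corrections to the amplitudes. If $S$ is the final comoving
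entropy, we arrive at
\begin{equation}
\frac{n_B}{s}\geq0.32\times0.94\,e^{-w}\,|\epsilon|\,\frac{\cN_\chi}{S}\,. \label{nb}
\end{equation}

\section{Preheating and reheating}

We now bound $\cN_\chi/S$ from below. We do not follow the strongly non-linear
oscillations at the end of inflation. We start instead at the time $t_0$ when
$\rho=10^{-3}V(0)$, after an expansion by a factor of about ten. The fields are
then weakly non-linear, and four-particle processes are suppressed by an extra
power of $\rho/V(0)$. We keep the decays $\varphi\leftrightarrow\chi\chi$. At fixed
comoving momentum the occupation numbers $f_i$ of the $\chi_i$ obey
\begin{align}
\dot f_i&=J_i-R_if_i\,, \label{boltz}\\
J_i&=\sum_j\int\frac{d^3p'}{(2\pi)^3}\frac{\pi\delta(\hat s-m^2)}{2EE'}\,
{\bf g}_{ij}^TF\,{\bf g}_{ij}\,(1+f_i+f_j')\,,\nonumber\\
R_i&=\sum_j\int\frac{d^3p'}{(2\pi)^3}\frac{\pi\delta(\hat s-m^2)}{2EE'}\,
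|{\bf g}_{ij}|^2f_j'\,.\nonumber
\end{align}
Here $\hat s$ is the squared invariant mass of the pair, and
$F({\bf p}+{\bf p}')\geq0$ is the occupation matrix of the singlets. By CP there are
no $\chi_1\chi_2$ coherences. We shall not need the equation for $F$, nor the
initial $f_i$.

Define
\begin{equation}
\cN=\cN_s+\tfrac12\cN_\chi\,,\qquad\cN_c(t)=\frac{a^3Hp_0^3}{8\pi^2\Gamma_*}\,,
\end{equation}
where $H$ is now the Hubble parameter. We assume the following for $t\geq t_0$.
\begin{itemize}
\item[(a)] The gas is homogeneous and obeys Eq.~(\ref{boltz}). The total pressure
lies between $0$ and $\rho/3$, so that $Ha^{3/2}$ does not increase and $\cN_c$ grows
without limit.
\item[(b)] $\cN$ does not increase. It is conserved by
$\varphi\leftrightarrow\chi\chi$, and any loss into axions or Higgses is allowed.
\item[(c)] Whenever $\cN_\chi<\cN_c$, at least 90\% of the singlets are slower than
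$u=0.1$. This corresponds to momenta up to $m$ at the end of inflation.
\item[(d)] $H(t_0)\leq10^{17}\Gamma_*$, and $\cN\geq700\,\cN_c(t_0)$ when $a^3$ has
grown to $4a(t_0)^3$.
\end{itemize}
Ref.~\cite{bk} treats the singlets as a homogeneous pressureless fluid with a
third of the energy. In that setting (d) is satisfied. Indeed, if $m\cN$ is a
fraction $\xi$ of $\rho a^3$, then $V(0)=m^2N_0^2/4$ gives
\begin{equation}
\frac{\cN}{\cN_c}=1.98\,\xi\,\frac{M_P}{N_0}\left(\frac{\rho}{V(0)}\right)^{1/2}.
\end{equation}
For $\xi\geq1/3$ and $N_0\leq6\times10^{13}$ GeV this exceeds 840 at $t_0$, while
$H(t_0)<5\times10^{16}\,\Gamma_*$. We also note that $\varphi_2$ and $\varphi_3$
cannot be lost by stimulated decay into axion pairs.

We claim that under (a)--(d) there is a time $t_2$ after which, until the
sneutrinos begin to decay,
\begin{equation}
\cN_\chi\geq\frac{\cN}{1400}\,. \label{main}
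\end{equation}
Since $\cM\leq m\cN$, this implies $c\geq r/1400=1/3500$.

To prove it, choose $t_1\geq t_0$ and $t_2$ such that
\begin{equation}
a_2^3=4a_1^3\,,\qquad\cN(t_2)=700\,n_c\,,\qquad n_c\equiv\cN_c(t_1)\,.
\end{equation}
Such times exist by continuity, because of (a), (b) and (d). We show first that
$\cN_\chi$ reaches $n_c$ in the interval $[t_1,t_2]$, and then that it cannot later
fall below $n_c/2$.

For the first step, suppose that $\cN_\chi<n_c$ throughout the interval. Then
$\cN_s\geq699.5\,n_c$, and (c) applies. Let $J_i^0$ be the spontaneous part of
$J_i$, obtained by setting $f=f'=0$. Since $J_i\geq J_i^0(1+f_i)$,
\begin{equation}
\frac{d}{dt}\ln(1+f_i)\geq J_i^0-R_i\,. \label{log}
\end{equation}
The right hand side is linear in the distributions.\footnote{For a perfectly
coherent inflaton the Boltzmann equation overestimates the growth exponent by a
factor of two \cite{my}. Eq.~(\ref{log}) discards exactly this factor. For cold
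singlets and $R_i=0$ it gives the field theory exponent of Ref.~\cite{my}.}

A singlet slower than $u$ emits sneutrinos with momenta between
$p_\pm=\gamma p_0(1\pm u/v)$, where $\gamma=(1-u^2)^{-1/2}$. All such sneutrinos
emitted during the interval lie in the comoving shell $a_1p_-\leq k\leq a_2p_+$. Its
volume in the measure $d^3k/(2\pi)^3$ is
\begin{equation}
\Omega=\frac{a_1^3(4p_+^3-p_-^3)}{6\pi^2}=5.861\,\frac{a_1^3p_0^3}{6\pi^2}\,.
\end{equation}
We integrate Eq.~(\ref{log}) over this shell and sum over $i$. Each decay gives two
sneutrinos, so Eq.~(\ref{width}) and time dilation imply
\begin{equation}
\sum_i\int_\Omega J_i^0\geq2\times\frac{32}{41}\Gamma_*\times\frac{0.9\,\cN_s}{\gamma}\,.
\end{equation}
In the loss term we may extend the integral to all momenta. The rest frame of $p'$
gives the invariant
\begin{equation}
\int\frac{d^3p}{(2\pi)^32E}\,\delta(\hat s-m^2)=\frac{m^2v}{16\pi^2M^2}\,.
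\end{equation}
Using $E'\geq M$ and $\sum_i|{\bf g}_{ij}|^2\leq2(g_1^2+g_2^2)$, we find
\begin{equation}
\sum_i\int_\Omega R_i\leq4\,r^{-3}\,\Gamma_*\cN_\chi\,.
\end{equation}
By (a), $t_2-t_1\geq2/3H_1$. Integration over time therefore gives
\begin{align}
\sum_i\int_\Omega\ln(1+f_i)\Big|_{t_2}
&\geq\frac{8\Gamma_*n_c}{3H_1}
\left[\frac{16}{41}\,\frac{0.9\times699.5}{\gamma}-r^{-3}\right]\nonumber\\
&>228.8\,\frac{a_1^3p_0^3}{3\pi^2}>2\Omega\times39\,.
\end{align}
On the other hand, the logarithm is concave and $\cN_\chi<n_c$, so
\begin{align}
\sum_i\int_\Omega\ln(1+f_i)&\leq2\Omega\ln\left(1+\frac{n_c}{2\Omega}\right)\nonumber\\
&=2\Omega\ln\left(1+0.064\,\frac{H_1}{\Gamma_*}\right)<2\Omega\times36.5\,,
\end{align}
where we used (d). The two inequalities contradict each other. Hence $\cN_\chi$
reaches $n_c$ in the interval.

For the second step we must limit the inverse decays. The idea is that the
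expansion carries each pair through the resonance only once. We count the pairs
which have yet to cross it,
\begin{equation}
\Pi=\frac12\sum_{ij}\int\frac{d^3k}{(2\pi)^3}\frac{d^3k'}{(2\pi)^3}\,
f_if_j'\,\theta(\hat s-m^2)\ \leq\ \frac12\cN_\chi^2\,.
\end{equation}
This is modelled on the interaction functionals of Glimm and Bony \cite{glimm}. For
a pair with velocities ${\bf v}$ and ${\bf v}'$, the redshift gives
\begin{equation}
\frac{d\hat s}{dt}=-2HEE'|{\bf v}-{\bf v}'|^2\leq0\,.
\end{equation}
Let $C=\sum_i\int J_i$ and $D=\sum_i\int R_if_i$ be the comoving rates of creation
and absorption, so that $\dot\cN_\chi=C-D$. Absorption can only lower $\Pi$, and so
\begin{equation}
\dot\Pi\leq C\,\cN_\chi-\Phi\,,\qquad
\Phi=\frac12\sum_{ij}\int\!\!\int f_if_j'\,\delta(\hat s-m^2)
\left|\frac{d\hat s}{dt}\right|. \label{pi}
\end{equation}
On resonance, the M\o ller flux formula gives
\begin{equation}
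(EE')^2|{\bf v}-{\bf v}'|^2\geq(EE'-{\bf p}\cdot{\bf p}')^2-M^4=m^2p_0^2\,.
\end{equation}
Together with $|{\bf g}_{ij}|^2\leq g_1^2+g_2^2=16\pi m^2\Gamma_*/p_0$, this implies
\begin{equation}
\frac{\pi|{\bf g}_{ij}|^2}{2EE'}\leq\frac{4\pi^2\Gamma_*}{Hp_0^3}
\left|\frac{d\hat s}{dt}\right|,\qquad\text{and so}\qquad
D\leq\frac{\Phi}{\cN_c(t)}\leq\frac{\Phi}{n_c} \label{d}
\end{equation}
for $t\geq t_1$. Eqs.~(\ref{pi}) and (\ref{d}) combine into
\begin{equation}
\frac{d}{dt}\left(\cN_\chi-\frac{\Pi}{n_c}\right)\geq C\left(1-\frac{\cN_\chi}{n_c}\right).
\end{equation}
Suppose that $\cN_\chi<n_c$ at some $t>t_2$, and go back to the last moment at
which $\cN_\chi=n_c$. At that moment $\cN_\chi-\Pi/n_c\geq n_c/2$, and this quantity
has not decreased since. As $\Pi\geq0$, we have $\cN_\chi(t)\geq n_c/2$. Finally
$n_c/2=\cN(t_2)/1400\geq\cN(t)/1400$, which proves Eq.~(\ref{main}).

Apart from the threshold in (d), the size of the couplings has entered only through
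$\ln(H/\Gamma_*)$. The same argument applies to any heavy scalar decaying into
long-lived bosons. In our model $H_1$ is $10^{-7}$ GeV or more, far above $\Gamma_X$,
so it was consistent to ignore sneutrino decay.

We turn to the entropy. A release of energy $dQ$ into the bath gives $dS=dQ/T$
\cite{kt}. For constant $g_*$,
\begin{equation}
S^{4/3}=\frac43\left(\frac{2\pi^2g_*}{45}\right)^{1/3}\int a\,dQ\,.
\end{equation}
No component decays more slowly than $\Gamma_\phi$. Hence
$\int t^{2/3}dQ\leq\Gamma(5/3)\,\cM\,\Gamma_\phi^{-2/3}$, with $\Gamma(5/3)=0.903$.
Eqs.~(\ref{a}) and (\ref{trh}) then give
\begin{equation}
S\leq\sqrt{\frac83}\;\Gamma(5/3)^{3/4}\frac{\cM}{T_{RH}}<\frac{m\cN}{0.66\,T_{RH}}\,.
\end{equation}
Inserting this and Eq.~(\ref{main}) in Eq.~(\ref{nb}), we obtain our result:
\begin{equation}
\frac{n_B}{s}\geq1.4\times10^{-4}\,e^{-w}\,|\epsilon|\,\frac{T_{RH}}{m}
=7\times10^{-10}\,e^{-w}\,\frac{T_{RH}}{\GeV}\,. \label{result}
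\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline
$T_{RH}$ (GeV)&$g_*$&$N_0$ (GeV)&Upper limit, Eq.~(\ref{ceiling})&Lower bound, Eq.~(\ref{result})\\
\hline
10&80&$10^{12}$&$7\times10^{-9}$&$1.9\times10^{-9}$\\
1&80&$10^{13}$&$7\times10^{-14}$&$6.2\times10^{-10}$\\
0.2&40&$6\times10^{13}$&$1\times10^{-17}$&$1.2\times10^{-10}$\\
\hline
\end{tabular}
\caption{{\footnotesize Values of $n_B/s$ for $m=5$ TeV. The fourth column is for
spontaneous decay with $|\epsilon|=1$, and the last for stimulated decay with
$|\epsilon|=0.025$.}}
\label{tab}
\end{table}

With $w$ from Eq.~(\ref{w}), the bound lies above the observed value for
$0.2\,\GeV\leq T_{RH}\leq10\,\GeV$; see Table \ref{tab}. Raising $B$ lowers
$|\epsilon|$ continuously to zero, so some value of $B$ reproduces the observed
asymmetry.

Eq.~(\ref{result}) covers the least favourable case, in which the singlets dominate
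the energy density all the way down to $T_{RH}$. If preheating were to convert
nearly all of them, radiation would dominate earlier than Eq.~(\ref{trh}) suggests,
and the asymmetry would be larger.

It remains to check the axions. Those made during preheating are redshifted away
while matter dominates. Later decays inject axions through
$\frac12\Gamma_0{\bf e}_1{\bf e}_1^T$, with ${\bf e}_1=(1,0,0)$, and visible energy
through $\Gamma_{vis}=\Gamma_\phi+2\Gamma_0{\bf d}{\bf d}^T$. For any state of the
singlets the ratio of the two is at most
\begin{equation}
\frac{\Gamma_0}{2}\,{\bf e}_1^T\Gamma_{vis}^{-1}{\bf e}_1
=\frac12\left[\frac{d_1^2/|{\bf d}|^2}{0.096+2|{\bf d}|^2}
+\frac{d_2^2/|{\bf d}|^2}{0.096}\right]=0.0184\,.
\end{equation}
Therefore, for $g_*\geq40$,
\begin{equation}
\Delta N_{\rm eff}\leq0.0184\times\frac{43}{7}\left(\frac{10.75}{g_*}\right)^{1/3}<0.08\,.
\end{equation}
This respects the present limit $\Delta N_{\rm eff}<0.107$ at 95\% confidence
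\cite{gh}, which is far stronger than the limit of 1.8 used in Ref.~\cite{bk}.

\section{Conclusion}

We have shown that the $\phi$NMSSM with three hierarchical right handed neutrinos
can produce the observed baryon asymmetry for reheat temperatures from 10 GeV down
to 0.2 GeV. Stimulated decay leaves at least one sneutrino for every 1400 singlets.
These sneutrinos decay while sphalerons are active, and the asymmetry scales as
$T_{RH}$ rather than $T_{RH}^5$. It is large enough to survive the full entropy
release of singlet decay. The singlets can then decay into visible particles, which
solves the axion problem of Ref.~\cite{bk} without an additional decay rate.

The bound on the sneutrino number is an exact consequence of the Boltzmann equation
and of conditions (a)--(d). We have not derived those conditions from the
non-linear evolution at the end of inflation, and a lattice study could test them.
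The true abundance may be well above the bound, so we do not predict the value of
$B$. The CP asymmetry relies on the near degeneracy of the two components of one
sneutrino, which is protected by an $R$ symmetry. Its conversion into baryon number
uses the usual approximations of constant $g_*$ and zero temperature amplitudes.

We have not treated cold dark matter or the topological defects of the singlet
sector. Towards the lower end of our range a stable neutralino would be
overproduced, and it would have to decay. The spectral index $n=1$ of the original
inflaton potential is now excluded \cite{planck}, but our calculation begins after
inflation and makes no use of the slow-roll phase.

\end{document}
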